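\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gh}{\mathrm{GH}}
\DeclareMathOperator{\dis}{dis}

\title{An elementary computation of the\\ Gromov--Hausdorff distance from a circle to a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrison and Jeffs found the exact Gromov--Hausdorff distance from the circle to each sphere of higher dimension, with geodesic metrics. Their upper bound in odd dimensions takes a long analysis, and the shortest later proof rests on Szeg\H{o}'s inequality for trigonometric polynomials. Both take the lower bound from the topology of Vietoris--Rips complexes.

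We give a short, self-contained proof of the whole theorem. One construction, in which a regular odd polygon turns with the latitude, serves both parities, and its distortion is bounded by the triangle inequality. The lower bound takes one application of the Borsuk--Ulam theorem. The bound of Harrison and Jeffs for an arbitrary pair of spheres then follows by suspension.
\end{abstract}

\section{Introduction}

The Gromov--Hausdorff distance $d_\gh(X,Y)$, which goes back to Edwards~\cite{Edwards} and Gromov~\cite{Gromov}, records the least error with which two compact metric spaces can be matched. Few of its values are known exactly, and round spheres have become a standard test case.

Lim, M\'emoli, and Smith~\cite{LMS} found the distances among $S^1$, $S^2$, and $S^3$. A polymath project~\cite{polymath} then bounded $d_\gh(S^1,S^k)$ from below for every $k$, building on the homotopy types of Vietoris--Rips complexes of the circle~\cite{AA}. Harrison and Jeffs~\cite{HJ} showed that these bounds are attained. Most of their work goes into odd $k$, where they project each Voronoi cell of a cross-polytope onto a diameter and estimate the distortion in several cases.

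Two further proofs of the upper bound have appeared. Rodr\'iguez Mart\'in~\cite{RM} builds a correspondence for even $k$ from a regular simplex and modifies it for odd $k$. Adams~\cite{Adams} presents a proof for odd $k$, produced by GPT-5.6 Sol Pro, which is the simplest earlier one that we know. It projects the sphere onto the symmetric moment curve, in the framework of M\'emoli and Smith~\cite{MS}. Its ingredients are Szeg\H{o}'s sharpening of Bernstein's inequality, an $L^2$ estimate for trigonometric polynomials, and a comparison of $\sin(mz)$ with $\sin z$.

\paragraph{Quantitative results.}
Our purpose is a simpler proof of the following theorem, including its lower bound.

\begin{theorem}[{\cite[Theorem 1.1]{HJ}}]\label{thm:circle}
For each integer $\ell\ge1$,
\[
2\,d_\gh(S^1,S^{2\ell})=2\,d_\gh(S^1,S^{2\ell+1})=\frac{2\pi\ell}{2\ell+1}=\pi-\frac{\pi}{2\ell+1}.
\]
\end{theorem}

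The general bound of Harrison and Jeffs needs no separate construction. We deduce it in Section~\ref{sec:general} by the suspension argument of Kim, Lim, and M\'emoli~\cite{KLM}.

\begin{theorem}[{\cite[Theorem 1.2]{HJ}}]\label{thm:general}
If $1\le n<k<\infty$, then $2\,d_\gh(S^n,S^k)\le \frac{\pi k}{k+1}$.
\end{theorem}

\paragraph{Methods.}
Both halves of Theorem~\ref{thm:circle} come from a regular $(2\ell+1)$-gon in the circle. For the upper bound (Section~\ref{sec:upper}), one coordinate of a point of $S^{2\ell+1}$ says how far to turn the polygon, and the other $2\ell+1$ coordinates select a vertex. There are two cases to check, according to whether two points select the same vertex. No Voronoi cells, projections, or trigonometric polynomials are involved, and the even-dimensional case is obtained by restricting to an equator.

The closest earlier construction is that of Rodr\'iguez Mart\'in~\cite[Section 4]{RM}. Following an idea in~\cite[Section 7]{LMS}, he rotates part of his correspondence through a truncated latitude, and that device is due to these authors. Matching coordinate directions with vertices of a polygon comes from~\cite{HJ}. The new step is to truncate symmetrically about the equator and turn the whole polygon by this one odd function, relating the polar caps to all vertices at once.

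For the lower bound (Section~\ref{sec:lower}), we apply the Borsuk--Ulam theorem directly to the distance from a correspondence, evaluated at the vertices of the polygon. Related arguments include Crabb's use of odd polygons~\cite{Crabb} to reprove a theorem of Adams, Bush, and Frick~\cite{ABF}, the bound of Simonyi and Tardos~\cite{ST} on circular chromatic numbers, and the classical use of the Borsuk--Ulam theorem to compute widths of Lipschitz classes~\cite{Tikhomirov}. None of those results is needed here.

\section{Background}

We write $d$ for the geodesic metric on any unit sphere, so that
\begin{equation}\label{eq:antipode}
d(x,-y)=\pi-d(x,y).
\end{equation}
The circle is identified with $\R/2\pi\Z$, where the antipode of $t$ is $t+\pi$.

The \emph{distortion} $\dis(R)$ of a nonempty relation $R\subseteq S^k\times S^n$ is the supremum of $|d(x,y)-d(s,t)|$ over all $(x,s),(y,t)\in R$. The relation is a \emph{correspondence} if it projects onto both spheres. We quote only two standard facts. The first is the formula
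\begin{equation}\label{eq:gh}
2\,d_\gh(S^n,S^k)=\inf\{\dis(R)\mid R\subseteq S^k\times S^n\text{ is a correspondence}\};
\end{equation}
see~\cite[Theorem 7.3.25]{BBI}. The second is the Borsuk--Ulam theorem: if $k\ge m$, every continuous odd map $S^k\to\R^m$ has a zero~\cite[Theorem 2.1.1]{Matousek}.

For $R\subseteq S^k\times S^1$, let $R^{\pm}=R\cup\{(-x,t+\pi)\mid (x,t)\in R\}$. By~\eqref{eq:antipode}, replacing $(y,t)$ with $(-y,t+\pi)$ only changes the sign of $d(x,y)-d(s,t)$. Hence
\begin{equation}\label{eq:helmet}
\dis(R^\pm)=\dis(R).
\end{equation}
This is the ``helmet trick'' of~\cite{LMS}, in the form for relations used in~\cite{RM}.

In Sections~\ref{sec:upper} and~\ref{sec:lower} we fix $\ell\ge1$ and put
\[
N=2\ell+1,\qquad \delta=\frac{\pi}{N},\qquad p_j=2j\delta\in S^1\quad(1\le j\le N).
\]
The $p_j$ are the vertices of a regular $N$-gon. Because $N$ is odd, they have two properties.
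\begin{itemize}
\item[(P1)] If $i\ne j$, then $2\delta\le d(p_i,p_j)\le 2\ell\delta=\pi-\delta$.
\item[(P2)] The $p_j$ are the even multiples of $\delta$, and their antipodes $p_j+\pi$ are the odd multiples. So vertices and antipodes alternate around the circle at spacing $\delta$.
\end{itemize}

\section{A correspondence induced by a turning polygon}\label{sec:upper}

Informally, as a point crosses the band of width $\delta$ about the equator of $S^N$, the polygon turns from angle $-\delta/2$ to angle $\delta/2$. By (P2) the final polygon is the antipode of the initial one, so the two polar caps can be matched with these two polygons. Inside the band, a point is matched with the $j$-th vertex when its $j$-th coordinate is large and positive.

To make this precise, write points of $S^N$ as $x=(x_0,\dots,x_N)$ and define the \emph{truncated latitudes}
\[
a_i(x)=\max\bigl\{-\tfrac\delta2,\ \min\{\tfrac\delta2,\ \arcsin x_i\}\bigr\}\qquad(0\le i\le N).
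\]
Since $\arcsin x_i=\frac\pi2-d(x,e_i)$, where $e_i$ is the $i$-th basis vector, each $a_i$ is $1$-Lipschitz. It is also odd, and so
\begin{equation}\label{eq:lip}
|a_i(x)-a_i(y)|\le d(x,y),\qquad |a_i(x)+a_i(y)|\le d(x,-y).
\end{equation}

\begin{definition}
For $1\le j\le N$, let $A_j$ be the set of $x\in S^N$ with $a_j(x)=\frac\delta2$ or $|a_0(x)|=\frac\delta2$. Define
\[
T=\bigl\{\bigl(x,\ p_j+a_0(x)\bigr)\ \big|\ 1\le j\le N,\ x\in A_j\bigr\}\subseteq S^N\times S^1 .
\]
\end{definition}

\begin{lemma}\label{lem:onto}
The relation $T^\pm$ is a correspondence between $S^N$ and $S^1$. It remains a correspondence when $S^N$ is replaced by the great $(N-1)$-sphere $\{x_1=x_2\}$.
\end{lemma}

\begin{proof}
Let $c=1/\sqrt{N+1}$. Then $\sin\frac\delta2\le c$: both sides equal $\frac12$ for $N=3$, and for $N\ge5$ we have $\sin\frac{\delta}{2}<\frac2N<c$. Every $x\in S^N$ has a coordinate with $|x_i|\ge c$, and hence $|a_i(x)|=\frac\delta2$. So $x$ or $-x$ lies in some $A_j$, and $x$ occurs in $T^\pm$.

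Next, given $|u|\le\frac\delta2$, take the unit vector $x=(\sin u,v,\dots,v)$ with $v>0$. Since $|\sin u|\le c$, we have $v\ge c$, so $x$ lies in every $A_j$. Thus $T^\pm$ contains $(x,p_j+u)$ and $(-x,p_j+\pi+u)$ for all $j$. By (P2), these second entries cover the circle as $j$ and $u$ vary. The first entries all satisfy $x_1=x_2$.
\end{proof}

\begin{theorem}\label{thm:upper}
The distortion of $T$ is at most $\pi-\delta$.
\end{theorem}

\begin{proof}
Let $x\in A_i$ and $y\in A_j$, with partners $s=p_i+a_0(x)$ and $t=p_j+a_0(y)$. Put $\Delta=|a_0(x)-a_0(y)|$, so that $\Delta\le\delta$ and $\Delta\le d(x,y)$.

\smallskip
\noindent\textbf{Case 1:} $i\neq j$.\\
The distances $d(s,t)$ and $d(p_i,p_j)$ differ by at most $\Delta$, so (P1) gives
\[
\delta\ \le\ d(s,t)\ \le\ \pi-\delta+d(x,y).
\]
As $d(x,y)\le\pi$, it follows that $|d(x,y)-d(s,t)|\le\pi-\delta$.

\smallskip
\noindent\textbf{Case 2:} $i=j$.\\
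Now $d(s,t)=\Delta\le d(x,y)$, so by~\eqref{eq:antipode} we need only show that $d(x,-y)+\Delta\ge\delta$. If $a_j(x)=a_j(y)=\frac\delta2$, then $d(x,-y)\ge\delta$ by~\eqref{eq:lip}. Otherwise one of the two points, say $x$, has $|a_0(x)|=\frac\delta2$, and~\eqref{eq:lip} gives
\[
d(x,-y)+\Delta\ \ge\ |a_0(x)+a_0(y)|+|a_0(x)-a_0(y)|\ \ge\ 2|a_0(x)|=\delta.\qedhere
\]
\end{proof}

\begin{remark}
The only numerical estimate used above is $\sin\frac{\pi}{2N}\le\frac1{\sqrt{N+1}}$. An equivalent inequality is~\cite[Lemma 4.2]{HJ}, and it is also the endpoint case of~\cite[Lemma 2]{Adams}.
\end{remark}

\section{From the circle to the $k$-sphere: the matching lower bound}\label{sec:lower}

The idea is to find a point of $S^k$ that treats all $N$ vertices of the polygon alike. Any partner of this point lies between a vertex and the antipode of a vertex, and this forces a large distortion.

\begin{theorem}\label{thm:lower}
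If $k\ge N-1$, then every correspondence $R\subseteq S^k\times S^1$ has $\dis(R)\ge\pi-\delta$.
\end{theorem}

\begin{proof}
By~\eqref{eq:helmet} we may assume that $R=R^\pm$. For $1\le j\le N$, define a $1$-Lipschitz function on $S^k$ by
\[
\rho_j(x)=\inf_{(y,s)\in R}\bigl(d(x,y)+d(p_j,s)\bigr).
\]
For any $(y,s),(y',s')\in R$, the triangle inequality gives $d(x,y)+d(-x,y')\ge\pi-d(y,y')$ and $d(p_j,s)+d(p_j,s')\ge d(s,s')$. Adding these and taking infima, we obtain
\begin{equation}\label{eq:far}
\rho_j(x)+\rho_j(-x)\ge\pi-\dis(R)\qquad\text{for all $x$ and $j$.}
\end{equation}

The functions $g_j(x)=\rho_j(x)-\rho_j(-x)$ are continuous and odd. By the Borsuk--Ulam theorem, the map $(g_1-g_N,\dots,g_{N-1}-g_N)\colon S^k\to\R^{N-1}$ vanishes at some point $x$. Write $g$ for the common value of the $g_j(x)$. Then~\eqref{eq:far} gives, for all $i$ and $j$,
\[
2\rho_i(x)\ge\pi-\dis(R)+g\qquad\text{and}\qquad 2\rho_j(-x)\ge\pi-\dis(R)-g .
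\]
Choose $t$ with $(x,t)\in R$, so that $(-x,t+\pi)\in R$ as well. By (P2), $t$ lies on an arc of length $\delta$ joining some $p_i$ to some $p_j+\pi$. Therefore
\[
\pi-\dis(R)\ \le\ \rho_i(x)+\rho_j(-x)\ \le\ d(p_i,t)+d(p_j,t+\pi)\ =\ \delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $k$ be $2\ell=N-1$ or $2\ell+1=N$. Lemma~\ref{lem:onto} provides a correspondence between $S^k$ and $S^1$ contained in $T^\pm$. Its distortion is at most $\pi-\delta$ by Theorem~\ref{thm:upper} and~\eqref{eq:helmet}. By Theorem~\ref{thm:lower}, no correspondence has smaller distortion. So~\eqref{eq:gh} gives $2\,d_\gh(S^1,S^k)=\pi-\frac{\pi}{2\ell+1}$.
\end{proof}

\section{General upper bounds: proving Theorem~\ref{thm:general}}\label{sec:general}

The next lemma, and its use together with the circle case, are due to Kim, Lim, and M\'emoli~\cite{KLM}, who treat arbitrary spherical joins. We include a proof of the case we need.

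\begin{lemma}\label{lem:suspend}
For all $n,k\ge1$, we have $d_\gh(S^{n+1},S^{k+1})\le d_\gh(S^n,S^k)$.
\end{lemma}

\begin{proof}
For a unit vector $x$ and $|\theta|\le\frac\pi2$, put $x_\theta=(x\cos\theta,\sin\theta)$. If $R\subseteq S^k\times S^n$ is a correspondence, then the pairs $(x_\theta,s_\theta)$, with $(x,s)\in R$ and $|\theta|\le\frac\pi2$, form a correspondence between $S^{k+1}$ and $S^{n+1}$.

Fix $\theta$ and $\varphi$. Let $h(\lambda)$ be the distance between two points of $S^2$ whose latitudes are $\theta$ and $\varphi$ and whose longitudes differ by $\lambda$. Changing a longitude by $\varepsilon$ moves a point by at most $\varepsilon$, so $h$ is $1$-Lipschitz. In every dimension,
\[
\cos d(x_\theta,y_\varphi)=\cos\theta\cos\varphi\cos d(x,y)+\sin\theta\sin\varphi,
\]
which says that $d(x_\theta,y_\varphi)=h(d(x,y))$. So for $(x,s),(y,t)\in R$,
\[
|d(x_\theta,y_\varphi)-d(s_\theta,t_\varphi)|\le|d(x,y)-d(s,t)|\le\dis(R),
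\]
and the lemma follows from~\eqref{eq:gh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $m=k-n+1$, so that $2\le m\le k$. Applying Lemma~\ref{lem:suspend} $n-1$ times and then Theorem~\ref{thm:circle}, we find
\[
2\,d_\gh(S^n,S^k)\le2\,d_\gh(S^1,S^m)\le\pi-\frac{\pi}{m+1}\le\frac{\pi k}{k+1}.\qedhere
\]
\end{proof}

\section{Conclusion}

The distance from the circle to any higher-dimensional sphere is governed by a single odd polygon: turning it gives an optimal correspondence, and testing at its vertices proves optimality.

For $n\ge2$ the bound obtained by suspension is not sharp in general. The exact value is known for $k=n+1$~\cite{KLM}, and for large $k$ the packing bound of~\cite[Theorem 1.3]{HJ}, a separate result that we have not treated, is stronger. For fixed $n\ge3$ and large $k$, the topological lower bound of~\cite{polymath} is not sharp either~\cite{LMW}. This makes the $2$-sphere a natural place to try the construction next.

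\begin{question}
Can a finite configuration in $S^2$ that moves with the latitude give an optimal correspondence between $S^2$ and $S^k$ for some $k\ge4$?
\end{question}

\end{document}
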